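\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\date{}

\begin{document}

\begin{flushleft}
{\Large\textbf{Replicability analysis across arbitrarily dependent studies: an optimal algorithm with finite-sample false discovery rate control}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Replicability analysis looks for genes that are non-null in at least $k$ of $m$ studies. Empirical Bayes methods for this task assume that the test statistics of a gene are independent once its true effects are given. Shared controls and overlapping cohorts violate this assumption. We determine the best power that is attainable without it, when all that is known about a gene is that each of its null p-values is valid on its own. We also give an algorithm that attains this power. The algorithm, RAMP (Replicability Analysis from Marginal P-values), solves one linear program. It controls the false discovery rate in finite samples under any dependence between studies, provided that the genes form independent blocks.

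For every distribution of the data, RAMP makes nearly as many true discoveries as can be guaranteed by any competing procedure, including one that knows the distribution. The comparison allows an arbitrarily small slack in the level and in the calibration of the p-values. For a fixed slack it holds once the number of discoveries exceeds $k\binom{m}{k}$ by logarithmic factors, and we prove that order $k\binom{m}{k}$ is necessary. Against procedures that treat the studies symmetrically, polylogarithmically many discoveries suffice for every $k$. Finally, RAMP detects weak effects that recur in many studies down to the same boundary as a Bayes oracle that knows the studies to be independent. In such settings the Benjamini--Hochberg procedure can be powerless with every combined p-value that is valid under arbitrary dependence.

\section*{Lay Summary}

A gene may look significant in several studies because its effect is real, or because the studies share patients and hence share their errors. When a single gene is examined, guarding against the second explanation forces a very cautious analysis. When thousands of genes are examined, the data limit how much of the agreement can be due to shared errors. We compute this limit, turn it into an algorithm, and prove that no method with the same protection can do appreciably better. We also determine how many genes the task requires.

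\section*{Introduction}

An association is more convincing when several studies support it. Benjamini and Heller \cite{BH08} formalized this with the partial conjunction hypothesis, which states that a gene is non-null in fewer than $k$ studies. These hypotheses can be tested for many genes by combining the p-values of each gene and applying the Benjamini--Hochberg (BH) procedure, which controls the false discovery rate (FDR) \cite{BH95,BHY09}.

Much power can be gained by learning from the other genes. Heller and Yekutieli \cite{HY14} extended the two-groups model \cite{Efron10} by estimating a prior on the $2^m$ configurations of null and non-null studies. Amar, Shamir and Yekutieli \cite{ASY16} asked how to do this for many dependent studies. Their algorithm, SCREEN, clusters the studies, runs a restricted EM in each cluster, and merges the clusters by dynamic programming. They note that it is a heuristic, that it treats the fitted two-groups models as known, and that it takes the genes to be independent. Moreover, the dependence in these models is confined to the true effects. Given the configuration, the statistics of a gene are assumed independent. Adaptive frequentist procedures such as AdaFilter \cite{Wang22} and ParFilter \cite{TL25} also rely on independence between studies. This assumption fails when studies share subjects \cite{LS09}, and in a collection of public datasets the form of the resulting dependence is often unknown.

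Valid procedures for dependent studies exist. They use conservative partial conjunction p-values \cite{BH08,Bog23} or, more recently, filtered e-values \cite{Dey25}. For a single hypothesis, Vovk, Wang and Wang \cite{VWW22} developed a theory of admissible ways to merge arbitrarily dependent p-values. To our knowledge, there has been no corresponding theory for many genes. It was not known how much can be learned from the other genes, what the best procedure is, or whether finding it requires estimating a distribution in $m$ dimensions.

Here we answer these questions. The best procedure is determined by sums of monotone functions of single p-values (Theorem~\ref{t:dual}). These functions can be learned by linear programming, with finite-sample FDR control (Theorem~\ref{t:fdr}) and with nearly optimal power for every distribution of the data (Theorem~\ref{t:power}, our main result). The number of genes required is optimal up to logarithmic factors (Theorem~\ref{t:lower}). No prior, non-null density or correlation matrix is estimated.

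Several ingredients come from earlier work. Duality with additive functions is the basis of \cite{VWW22}, and it was developed for general moment constraints in \cite{LRR25}. Both concern one hypothesis, with no knowledge of the distribution of the data. Estimating false discoveries from observations on the uninteresting side of the null goes back to \cite{STS04,BC15}, and the identifiable null proportion of a single study was analyzed in \cite{GW04}. The leave-one-out argument in Theorem~\ref{t:fdr} follows those used for adaptive BH procedures; see \cite{IWR26}, and \cite{GS20} for blocks. Our last step is the BH procedure with e-values as weights on auxiliary uniform variables \cite{IWR24,XR23}. Learning weights on held-out hypotheses follows \cite{IH21}.

\section*{Results}

\subsection*{Preliminaries and notations}

Gene $i\in\{1,\ldots,n\}$ has p-values $p_i\in[0,1]^m$ and an unknown configuration $H_i\in\{0,1\}^m$, which may be fixed or random. Here $H_{i,j}=0$ means that the gene is null in study $j$. Fix $1\le k\le m$ and let $|H_i|=\sum_jH_{i,j}$. The gene is \textit{replicable} if $|H_i|\ge k$. The FDR is the expected proportion of non-replicable genes among those reported, with $0/0=0$. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

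For $\eta\ge0$, a law of a pair $(p,H)$ is \textit{$\eta$-valid} if
$$
\Pr(p_j\le t\mid H=h)\le(1+\eta)t\qquad\text{for all } t\in[0,1] \text{ whenever } h_j=0 .
$$
\textit{Valid} means $0$-valid. We make two assumptions throughout.
\begin{enumerate}
\item Each pair $(p_i,H_i)$ has a valid law.
\item The genes are divided into known blocks of size at most $b$, and different blocks are independent. Independent genes correspond to $b=1$.
\end{enumerate}
Nothing is assumed about the non-null p-values, the dependence between studies, or the dependence inside a block.

The user may declare some studies interchangeable, by dividing the studies into groups $G_1,\ldots,G_M$. Let $X_i$ be the vector $p_i$ sorted within each group. The grouping is not an assumption about the data. It only specifies that procedures see $X_i$ instead of $p_i$. With $m$ singleton groups we have $X_i=p_i$, so all procedures are allowed. With one group, procedures see the sorted p-values of each gene, as the usual partial conjunction tests do.

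A \textit{pattern} is an integer vector $s$ with $0\le s_a\le|G_a|$ and $\sum_as_a=m-k+1$. Let $d$ be the number of pairs $(s,a)$ with $s_a>0$. Then
$$
d=k\binom mk\ \text{ for singleton groups},\qquad d=1\ \text{ for one group},\qquad d\le Mk^{M-1}\ \text{ in general}.
$$

\subsection*{Additive scores}

Fix a resolution $\eta\in(0,1]$, and put $\gamma=\eta/4$ and $B=1/\gamma$. We use the grid $t_l=(1+\gamma)^{-l}$, $1\le l\le L$, where $L$ is the first index with $t_L\le\gamma/(4mn)$. Thus $L=O(\eta^{-1}\log(2mn/\eta))$.

For $s_a>0$, let $u_{s,a,t}(X)$ be the fraction of the $s_a$ largest p-values in $G_a$ that are at most $t$. A \textit{score} is a function of the form
$$
g=\min_s g_s,\qquad g_s=\sum_{a:s_a>0}\ \sum_{l=1}^L w_{s,a,l}\Big(\frac{u_{s,a,t_l}}{t_l}-1\Big),
$$
where the weights are nonnegative and $\sum_{a,l}w_{s,a,l}\le B$ for each $s$. With singleton groups, $s$ is a candidate set of null studies, and $g_s$ is a sum of centered decreasing step functions of their p-values. Unlike an e-value, a score can be negative.

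\begin{lem}\label{l:mean}
Every score satisfies $g\ge-B$. Under a valid law, $\E[g(X)\mid H=h]\le0$ whenever $|h|<k$.
\end{lem}
\begin{proof}
The first claim holds because $u\ge0$. For the second, choose a set $S$ of $m-k+1$ studies with $h_j=0$, and let $s_a=|S\cap G_a|$. Then
$$u_{s,a,t}(X)\le\frac1{s_a}\sum_{j\in S\cap G_a}\one\{p_j\le t\},$$
and the right side has conditional mean at most $t$. Hence $g_s$ has nonpositive conditional mean, and $g\le g_s$.
\end{proof}

When $X$ has law $P$ we write $Pf=\E f(X)$, and we define
$$
A(g)=P\min(g_+,1),\qquad N(g)=Pg_-,\qquad T(g)=A(g)-N(g)=P\min(g,1).
$$
Suppose that a gene is reported with probability $\min(g_+,1)$. It is then reported with overall probability $A(g)$. By Lemma~\ref{l:mean}, the probability of a false report is at most
\begin{equation}\label{e:false}
\E[g_+\one\{|H|<k\}]\le\E[g_-\one\{|H|<k\}]\le N(g).
\end{equation}
So the probability of a true report is at least $T(g)$. Both bounds can be estimated without knowing the configurations.

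\subsection*{An algorithm with finite-sample FDR control}

\subsubsection*{Method overview}

RAMP takes a level $\alpha\in(0,1/2]$, an accuracy $\epsilon\in(0,1)$ and the resolution $\eta$. Let $\kappa=\alpha/(1-\alpha)$.
\begin{enumerate}
\item Without looking at the data, add whole blocks to a training set $I_0$ until it has at least $\epsilon n/8$ genes. Let $I_1$ be the remaining genes.
\item Let $\hat A,\hat N,\hat T$ be the training averages corresponding to $A,N,T$. Find a score $g$ that maximizes $\hat T(g)$ subject to $\hat N(g)\le(1-\epsilon/2)\kappa\,\hat T(g)$.
\item Put $D=bB+\sum_{i\in I_1}g_-(X_i)$, and draw independent uniform variables $U_i$. Define
$$\mathcal R(r)=\{i\in I_1:\ U_i\le\alpha r\,g_+(X_i)/D\}.$$
Report $\mathcal R(R)$, where $R$ is the largest integer $r\ge0$ with $|\mathcal R(r)|\ge r$.
\end{enumerate}
Stage 2 is a linear program whose size is polynomial in $n$, $m$, $d$ and $1/\eta$; see \textbf{Materials and Methods}. In particular, RAMP takes polynomial time for fixed $k$ with any grouping, and for all $k$ with a fixed number of groups.

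\subsubsection*{Control of the FDR}

\begin{thm}\label{t:fdr}
Under assumptions 1 and 2, the FDR of RAMP is at most $\alpha$.
\end{thm}
\begin{proof}
Condition on the training blocks, so that $g$ is fixed. By the maximality of $R$, exactly $R$ genes are reported. Let $R_i\ge1$ be the value of $R$ when $U_i$ is replaced by $0$. If gene $i$ is reported, then $R=R_i$ and $U_i\le\alpha R_ig_+(X_i)/D$. Since $R_i$ does not depend on $U_i$, integrating over $U_i$ gives
$$
\mathrm{FDR}\le\alpha\sum_{i\in I_1}\E\Big[\one\{|H_i|<k\}\frac{g_+(X_i)}{D}\Big].
$$
Let $D_i$ be obtained from $D$ by deleting the terms of the block containing $i$. Then $D_i$ is positive and independent of $(p_i,H_i)$. The deleted terms add up to at most $bB$, so
$$D\ge D_i\ge\sum_{j\in I_1}g_-(X_j).$$
By independence and Lemma~\ref{l:mean},
$$
\sum_{i\in I_1}\E\Big[\one\{|H_i|<k\}\frac{g_+(X_i)}{D_i}\Big]\le\E\sum_{i\in I_1}\frac{g_-(X_i)}{D_i}\le1. \qedhere
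$$
\end{proof}

\subsection*{The best attainable power}

\subsubsection*{An oracle that knows the distribution of the data}

To discuss power, let the pairs $(p_i,H_i)$ have a common law, as in the empirical Bayes approach. Let $P$ be the law of $X_i$. Many laws of $(p,H)$ give the same $P$, and the data cannot tell them apart. Let $\mathcal M_\eta(P)$ be the set of $\eta$-valid laws of $(p,H)$ under which $X\sim P$.

A \textit{rule} is any measurable function $\psi$ with values in $[0,1]$, giving the probability of reporting a gene with data $X$. Define
\begin{align*}
F_\eta(\psi)&=\sup_{\mathcal M_\eta(P)}\E[\psi(X)\one\{|H|<k\}],\\
\Pi_\eta(P,\alpha)&=\sup\{P\psi-F_\eta(\psi):\ F_\eta(\psi)\le\alpha P\psi\}.
\end{align*}
The constraint says that the Bayes false discovery rate of $\psi$ is at most $\alpha$ under every explanation of the data. Thus $\Pi_\eta$ is the largest rate of true discoveries that can be guaranteed by an oracle that knows $P$ and tolerates a relative error $\eta$ in the p-values.

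The oracle also bounds procedures that use all genes jointly.

\begin{lem}\label{l:proc}
Consider any procedure, possibly randomized and depending on $P$, applied to $n_0$ independent genes. Suppose that under $P$ it reports at least $\rho n_0>0$ genes with probability at least $\omega>0$.
\begin{enumerate}
\item[(a)] If its FDR is at most $\alpha_0$ under every law in $\mathcal M_\eta(P)$, then $\Pi_\eta(P,\alpha_0/\omega)\ge(\omega-\alpha_0)\rho$.
\item[(b)] If its FDR is at most $\alpha_0$ under every valid law, then it is at most $\alpha_0+n_0\eta$ under every $\eta$-valid law.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\mathcal R$ be the reported set, and define
$$
Y_i=\frac{\rho n_0}{|\mathcal R|}\one\{i\in\mathcal R,\ |\mathcal R|\ge\rho n_0\},\qquad \psi(x)=\frac1{n_0}\sum_i\E[Y_i\mid X_i=x].
$$
Then $\psi$ is a rule, it is the same for all laws in $\mathcal M_\eta(P)$, and $P\psi\ge\omega\rho$. Under each of these laws $H_i$ and $Y_i$ are independent given $X_i$. Therefore
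$$\E[\psi(X)\one\{|H|<k\}]=\frac1{n_0}\sum_i\E[Y_i\one\{|H_i|<k\}]\le\rho\cdot\mathrm{FDR}.$$
Hence $F_\eta(\psi)\le\alpha_0\rho$, which gives the claim.

(b) Independently for each gene, replace $p_i$ by $(1,\ldots,1)$ with probability $\eta/(1+\eta)$. This turns an $\eta$-valid law into a valid one, and it changes the dataset with probability at most $n_0\eta$.
\end{proof}

A procedure that controls the FDR for all fixed configurations also controls it for random ones, by conditioning. So the lemma covers frequentist procedures.

Part (b) also explains why a positive $\eta$ is needed in a finite-sample benchmark. If $m=1$ and $P$ is uniform on $[0,1/(1+\eta)]$, then $\Pi_0(P,\alpha)=1$. Yet a procedure with FDR at most $\alpha$ reports anything with probability at most $\alpha+n\eta$, and $\eta$ can be arbitrarily small.

\subsubsection*{Every rule has an additive certificate}

A rule may depend on the $m$ p-values in an arbitrarily complicated way. The next theorem shows that its worst-case rate of false discoveries is nevertheless determined by a score. The bound $B$ on the weights does not depend on $m$, $k$ or $P$, and this is what makes learning possible.

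\begin{thm}\label{t:dual}
For every $P$ and every rule $\psi$,
$$
F_0(\psi)\ \le\ \min_{g}P(\psi-g)_+\ \le\ F_\eta(\psi)+\frac1n ,
$$
where the minimum is over scores. The minimizing score satisfies
\begin{equation}\label{e:cert}
N(g)\le F_\eta(\psi)+\frac1n,\qquad T(g)\ge P\psi-F_\eta(\psi)-\frac1n .
\end{equation}
\end{thm}
\begin{proof}
The left inequality follows from $\psi\le g+(\psi-g)_+$ and Lemma~\ref{l:mean}. The right inequality implies (\ref{e:cert}), because $g_-\le(\psi-g)_+$ and $\min(g,1)\ge\psi-(\psi-g)_+$. It remains to prove the right inequality.

Let $q=(q_s)$ range over families of measurable functions with $q_s\ge0$ and $\sum_sq_s\le1$. Since $g=\min_sg_s$,
$$
P(\psi-g)_+=\max_q\sum_sP[q_s(\psi-g_s)].
$$
The sum is affine in $q$ and in the weights, and the weights range over a compact convex set. By the minimax theorem, it suffices to fix $q$ and find weights for which the sum is at most $F_\eta(\psi)+1/n$.

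Call a pattern $s$ \textit{plausible} if
$$
P[q_su_{s,a,t_l}]\le(1+\gamma)\,t_l\,Pq_s\qquad\text{for all $l$ and all $a$ with } s_a>0 .
$$
If $s$ is not plausible, put the whole weight $B$ on a violated pair $(a,l)$. Then $P[q_sg_s]\ge B\gamma Pq_s=Pq_s$, so the term of $s$ is nonpositive. If $s$ is plausible, take $g_s=0$. We are left to prove
\begin{equation}\label{e:plaus}
\sum_{s\text{ plausible}}P[q_s\psi]\le F_\eta(\psi)+\frac1n .
\end{equation}

We first discard p-values below the grid. For plausible $s$, let $q_s'$ equal $q_s$ where $u_{s,a,t_L}=0$ for all $a$, and zero elsewhere. A nonzero $u_{s,a,t_L}$ is at least $1/s_a$, so
\begin{equation}\label{e:trim}
P(q_s-q_s')\le\sum_as_aP[q_su_{s,a,t_L}]\le2mt_LPq_s\le\frac{\gamma}{2n}Pq_s .
\end{equation}
In particular $Pq_s\le(1+\gamma)Pq_s'$.

We now build a law of $(p,H)$. Draw $X\sim P$, and give it the plausible label $s$ with probability $q_s'(X)$. If it gets label $s$, mark the $s_a$ largest entries of each group $G_a$ as null and the rest as non-null. If it gets no label, mark all entries as non-null. Finally, permute the entries uniformly at random within each group, together with their marks. Call the result $(p,H)$. The non-replicable genes are exactly the labeled ones.

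Suppose that $h$ has $s_a$ zeros in each group $G_a$. Given $H=h$, a null entry of $G_a$ is a uniformly chosen one among the $s_a$ largest. Hence, for $j\in G_a$ with $h_j=0$,
$$
\Pr(p_j\le t\mid H=h)=\frac{P[q_s'u_{s,a,t}]}{Pq_s'} .
$$
This is zero for $t\le t_L$. For $t_L<t\le t_1$, rounding $t$ up to the grid bounds it by $(1+\gamma)^3t\le(1+\eta)t$. For $t>t_1$ we have $(1+\eta)t>1$. So the law belongs to $\mathcal M_\eta(P)$, and the sum of $P[q_s'\psi]$ over plausible $s$ is at most $F_\eta(\psi)$. Summing (\ref{e:trim}) over $s$ gives (\ref{e:plaus}).
\end{proof}

\subsection*{RAMP attains the best power}

\begin{thm}\label{t:power}
There is an absolute constant $C$ with the following property. Let the genes have any common valid law, with independent blocks of size at most $b$. Put $\Pi=\Pi_\eta(P,(1-\epsilon)\alpha)$, and let $\delta\in(0,1)$. If
\begin{equation}\label{e:size}
n\Pi\ \ge\ \frac{C\,b}{\alpha\epsilon^3\eta^2}\Big(d\log^2\frac{2mn}{\eta}+\log\frac1\delta\Big),
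\end{equation}
then with probability at least $1-\delta$ RAMP reports at least $(1-\epsilon)n\Pi$ replicable genes.
\end{thm}

There is no regularity condition on $P$. Condition (\ref{e:size}) concerns the number $n\Pi$ of discoveries, so replicable genes may be rare.

\begin{proof}
Let $\theta=c\epsilon$ for a small absolute constant $c$, and let $\xi=\theta\kappa\Pi$. All constants in $O(\cdot)$ are absolute and do not depend on $c$. We choose $C$ after $c$. Note that $\alpha\le\kappa\le2\alpha\le1$. By (\ref{e:size}) we may assume $b\le\epsilon n/8$ and $6bB\le n\xi$. In particular $n_1=|I_1|\ge(1-\epsilon/4)n$.

Call an average of nonnegative variables with common mean $\mu$ \textit{accurate} if it is within $\theta\mu+\xi$ of $\mu$. By Lemma~\ref{l:conc} in \textbf{Materials and Methods}, with probability at least $1-\delta/2$ the averages $\hat A(g)$ and $\hat N(g)$ are accurate for all scores simultaneously. Assume this event.

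\textit{A good score is feasible.} Choose a rule with $F_\eta(\psi)\le(1-\epsilon)\alpha P\psi$ and $P\psi-F_\eta(\psi)\ge(1-\theta)\Pi$. Then
$$F_\eta(\psi)\le(1-\epsilon)\kappa\,(P\psi-F_\eta(\psi))\le(1-\epsilon)\kappa\Pi .$$
Since $1/n\le\xi$, Theorem~\ref{t:dual} gives a score $g^*$ with
$$
T(g^*)\ge(1-2\theta)\Pi,\qquad N(g^*)\le(1-\epsilon+O(\theta))\kappa T(g^*).
$$
It follows that $A(g^*)\le2T(g^*)$ and $\xi\le2\theta\kappa T(g^*)$. Accuracy now gives
$$\hat T(g^*)\ge(1-O(\theta))T(g^*),\qquad \hat N(g^*)\le(1-\epsilon+O(\theta))\kappa T(g^*).$$
For small $c$, the score $g^*$ is therefore feasible in stage 2.

\textit{The selected score is good.} Let $g$ be the selected score, and omit it from the notation. We have $\hat T\ge(1-O(\theta))\Pi$ and $\hat N\le(1-\epsilon/2)\kappa\hat T$, so $\hat A\le2\hat T$. Accuracy implies $|A-\hat A|\le2\theta\hat A+2\xi$ and $|N-\hat N|\le2\theta\hat N+2\xi$. Hence $T=(1+O(\theta))\hat T$ and
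\begin{equation}\label{e:good}
T\ge(1-O(\theta))\Pi,\qquad N\le(1-\epsilon/2+O(\theta))\kappa T,\qquad T\le A\le2T .
\end{equation}

\textit{The last stage reports enough genes.} Condition on the training blocks, and let $\mathcal S=\{i\in I_1:U_i\le g_+(X_i)\}$. Its expected size is $n_1A$. By (\ref{e:false}), the expected number of replicable genes in it is at least $n_1T$. Apply Lemma~\ref{l:conc} to these two counts and to $\sum_{I_1}g_-(X_i)$. With probability at least $1-\delta/2$, the set $\mathcal S$ contains at least $(1-O(\theta))n_1T$ replicable genes, and
$$
|\mathcal S|\ge n_1(A-O(\theta)T),\qquad D\le n_1(N+O(\theta)\alpha T).
$$
By (\ref{e:good}),
$$\alpha A-N=\alpha T-(1-\alpha)N\ge(\epsilon/2-O(\theta))\alpha T .$$
So $D\le\alpha|\mathcal S|$ for small $c$. Then $\mathcal S\subseteq\mathcal R(|\mathcal S|)$, which implies that $R\ge|\mathcal S|$ and that all of $\mathcal S$ is reported. The number of replicable genes reported is at least $(1-O(\theta))(1-\epsilon/4)n\Pi\ge(1-\epsilon)n\Pi$.
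\end{proof}

Combining the theorem with Lemma~\ref{l:proc} compares RAMP directly with other procedures. In the limit, the slack in calibration disappears.

\begin{cor}
Let the genes be independent with a common valid law.
\begin{enumerate}
\item[(a)] Suppose that a procedure has FDR at most $\alpha_0$ under every law in $\mathcal M_\eta(P)$, and reports at least $r$ of the $n$ genes with probability at least $\omega$. Suppose that $\alpha_0\le(1-\epsilon)\alpha\omega$ and that $(\omega-\alpha_0)r$ is at least the right side of (\ref{e:size}). Then RAMP reports at least $(1-\epsilon)(\omega-\alpha_0)r$ replicable genes with probability at least $1-\delta$.
\item[(b)] Fix $P$ and let $n\to\infty$. Suppose that a sequence of procedures has FDR at most $\alpha_0<\alpha$ under every valid law, and reports at least $\rho n$ genes with probability tending to one under $P$. Then RAMP with $\epsilon=\eta=1/\log n$ reports at least $(1-\alpha_0-o_P(1))\rho n$ replicable genes.
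\end{enumerate}
\end{cor}
\begin{proof}
Part (a) is Lemma~\ref{l:proc}(a) with $n_0=n$, followed by Theorem~\ref{t:power}. For (b), fix $\omega\in(\alpha_0/\alpha,1)$ and a size $n_0$ at which the stated probability is at least $\omega$. For large $n$ we have $(\alpha_0+n_0\eta)/\omega\le(1-\epsilon)\alpha$. The two parts of Lemma~\ref{l:proc} then give $\Pi\ge(\omega-\alpha_0-n_0\eta)\rho$, and (\ref{e:size}) eventually holds with $\delta=1/n$. Finally let $\omega\to1$.
\end{proof}

The factor $1-\alpha_0$ is the fraction of the competitor's list that its own FDR guarantee certifies as true.

\subsection*{A matching lower bound on the number of genes}

With singleton groups and fixed $\alpha,\epsilon,\eta,\Pi$, Theorem~\ref{t:power} needs $k\binom mk$ independent genes, up to logarithmic factors. No algorithm can manage with a smaller order.

\begin{thm}\label{t:lower}
Let $k<m$, take singleton groups, and let $\rho\in(0,1]$. Consider any procedure on $n$ genes whose FDR is at most $\alpha$ whenever the genes are independent, with fixed configurations and valid p-values. There is a law $P$ with $\Pi_{1/2}(P,0)\ge3/4$ under which the procedure reports $\rho n$ or more genes with probability at most
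$$
2\alpha+\frac{48\,n}{\rho\,k\binom mk}.
$$
\end{thm}
\begin{proof}
Let $\nu=m-k+1\ge2$. A \textit{cell} is a pair $(J,j)$, where $J$ is a set of $k-1$ studies and $j\notin J$. There are $d=k\binom mk$ cells. Identify the cell with the vector that is $0$ on $J$, $1/\nu$ at $j$, and $1$ elsewhere. Draw $K=\lceil d/24\rceil$ cells independently and uniformly, and let $P$ be their empirical distribution.

Call a draw \textit{crowded} if at least $\lfloor\nu/2\rfloor$ other draws have the same set $J$. The expected number of such other draws is $(K-1)\nu/d\le\nu/24$, and $\lfloor\nu/2\rfloor\ge\nu/3$. So a draw is crowded with probability at most $1/8$. With probability at least $1/2$, at most a quarter of the draws are crowded. Call this event $\mathcal E$.

On $\mathcal E$, let $\psi$ be the indicator of the uncrowded draws, so that $P\psi\ge3/4$. Take any law in $\mathcal M_{1/2}(P)$, and a configuration $h$ of positive probability with $|h|<k$. A null p-value is almost surely nonzero. Hence, given $H=h$, the set $J$ is the support of $h$, and the cell is one of the drawn cells with this $J$. Each of them has conditional probability at most $3/(2\nu)$. So there are more than $\nu/2$ of them, and they are crowded. Thus $F_{1/2}(\psi)=0$ and $\Pi_{1/2}(P,0)\ge3/4$.

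Now generate the genes by letting each choose one of the $K$ draws uniformly. Call a gene \textit{lonely} if no other gene chose the same draw. The number $Y$ of genes that are not lonely has mean at most $n^2/K$. Condition on all the choices, on the cells of the genes that are not lonely, and on the sets $J$ of the lonely genes. The lonely genes are then independent, each with $j$ uniform outside its set $J$. Their p-values outside $J$ are valid. So this conditional law is one in which the lonely genes are non-replicable and the others are constant vectors, which we declare non-null in all studies.

The expected fraction of lonely genes in the reported list is therefore at most $\alpha$. If the list has at least $\rho n$ genes, this fraction is at least $1-Y/(\rho n)$. Averaged over $P$, the probability of such a list is thus at most $\alpha+n/(\rho K)$. Since $\mathcal E$ has probability at least $1/2$, some $P$ in $\mathcal E$ gives at most twice this value.
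\end{proof}

\subsection*{Weak effects that recur in many studies}

One might expect that protection against arbitrary dependence rules out accumulating weak evidence across studies. We show that it does not.

Let the genes be independent. A fraction $\pi_1$ of them is non-null in all studies, and their $j$th p-value has a nonincreasing density $f_j$, the same for all studies in a group. The other genes may have study-specific effects. Each is obtained from a vector with uniform marginals by replacing at most $k-1$ entries, at independently chosen positions, with arbitrary values. For the replicable genes and for the uniform vectors, assume that
$$
\Var\sum_j\phi_j(p_j)\le\Lambda\sum_j\Var\phi_j(p_j)\qquad\text{for all bounded }\phi_j .
$$
For example, this holds if the studies form independent clusters of size at most $\Lambda$. RAMP is given none of this information. Define the total signal
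$$
\Delta=\sum_j\Delta_j,\qquad\Delta_j=\int_0^1\frac{(f_j-1)^2}{f_j+1}.
$$

\begin{prop}
There is an absolute constant $C'$ such that, for $\zeta\in(0,1)$ and $\eta\le1/m$,
$$
\Delta\ge C'\Big(\frac{k}{\zeta\pi_1}+\frac{\Lambda}{(\zeta\pi_1)^2}\Big)\quad\text{implies}\quad\Pi_\eta(P,\zeta)\ge(1-\zeta)\pi_1 .
$$
\end{prop}
\begin{proof}
Let $\phi_j$ be $(f_j-1)/(f_j+1)$ minus its integral over $[0,1]$. It is nonincreasing, and its range has length at most $2$. Its mean is $0$ under the uniform density and $\Delta_j$ under $f_j$. Its variance is at most $\Delta_j$ under both. Let $W=\sum_j\phi_j(p_j)$ and $\psi=\one\{W\ge\Delta/2\}$. By the inequalities of Chebyshev and Cauchy--Schwarz,
$$P\psi\ge\pi_1(1-4\Lambda/\Delta),\qquad PW_-\le\sqrt{\Lambda\Delta}+2k .$$

The function $\phi_j-\phi_j(1)$ is nonnegative and nonincreasing, with integral at most $2$. So under any $\eta$-valid law, a null study contributes at most $2\eta$ to $\E[W\mid H]$. For $|H|<k$ this gives $\E[W\mid H]\le2(k-1)+2\eta m\le2k$. Since $\psi\le2(W+W_-)/\Delta$,
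$$
F_\eta(\psi)\le\frac{8k}{\Delta}+2\sqrt{\frac\Lambda\Delta}.
$$
For large $C'$ we obtain $F_\eta(\psi)\le\zeta\pi_1/2$ and $P\psi\ge(1-\zeta/2)\pi_1$, as required.
\end{proof}

Fix $\alpha$, $k$, $\Lambda$ and $\pi_1\in(0,1)$. If $\Delta\to\infty$, then by Theorem~\ref{t:power} RAMP finds all but a vanishing fraction of the replicable genes, given polynomially many genes. The same condition is necessary for the Bayes oracle. Indeed, suppose that the studies are independent, no entries are replaced, and every $\Delta_j\le1$. The Hellinger affinity between the two kinds of genes is then
$$\prod_j\int\sqrt{f_j}\ \ge\ \prod_j(1-\Delta_j/2)\ \ge\ e^{-\Delta},$$
so they cannot be separated with vanishing error unless $\Delta\to\infty$.

For a comparison with merging, let $f_j=1+c$ on $[0,1/2]$ and $f_j=1-c$ on $(1/2,1]$, with no entries replaced. Then $\Delta\ge mc^2/2$, and RAMP has full power when $c\sqrt m\to\infty$. On the other hand, declaring every gene null in every study gives a $c$-valid law. By the replacement used in Lemma~\ref{l:proc}(b), any combined p-value that is valid under arbitrary dependence is at most $t$ with probability at most $(1+c)t$. The BH procedure on such p-values therefore reports anything with probability at most $(1+c)\alpha$, for every $m$ and $n$.

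Replacing the whole matrix at once gives the same bound for every procedure that is valid under arbitrary dependence between genes as well as studies. So some restriction such as assumption 2 is needed for the gain.

\section*{Discussion}

We have characterized the power that replicability analysis can reach under unknown dependence between studies, and have given an algorithm that reaches it. The joint law of the p-values can be arbitrarily complex, but the hypothesis of non-replicability constrains only one-dimensional marginals. For this reason the optimal rule is built from additive functions, and about $k\binom mk$ genes suffice to learn it. For the common choice $k=2$ this is quadratic in the number of studies. The rule is also monotone: lowering a p-value never lowers the score of a gene.

Our results have limitations. First, optimality is relative to procedures that are valid under arbitrary dependence between studies. When the model of \cite{HY14,ASY16} is correct, its Bayes oracle can be more powerful than any such procedure. Second, when all studies are distinguished and $k$ is proportional to $m$, the required number of genes is exponential. Theorem~\ref{t:lower} shows that this is unavoidable, and grouping the studies is a way to restrict the comparison. Third, we did not optimize the dependence of (\ref{e:size}) on $\alpha$, $\epsilon$ and $\eta$, and we have not evaluated RAMP on real data. Fourth, RAMP is randomized and does not test its training genes. Finally, with dependent genes we prove FDR control and match the oracle rule, but the comparison with all procedures is proved only for independent genes.

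A natural next step is to use partial knowledge, such as the independence of certain pairs of studies. Such knowledge gives further linear constraints on the null p-values, and hence further terms that could be added to the scores.

\section*{Materials and Methods}

\subsection*{The linear program}

Stage 2 uses the $dL$ weights and two variables $y_i,z_i$ for each training gene. It maximizes $\sum_iy_i$ subject to the constraints on the weights and to
$$
y_i\le1,\quad y_i\le g_s(X_i),\quad z_i\ge0,\quad z_i\ge-g_s(X_i)\quad\text{for all }i,s,\qquad\sum_iz_i\le(1-\epsilon/2)\kappa\sum_iy_i .
$$
For given weights it is best to take $y_i=\min(g(X_i),1)$ and $z_i=g_-(X_i)$, so this is the problem stated in stage 2. The zero solution is always feasible. Ties are broken lexicographically.

\subsection*{Two standard results}

We used the following minimax theorem \cite{Fan53}. If $\mathcal W$ is a compact convex subset of a Euclidean space, $\mathcal Q$ is convex, and $\Phi$ is affine in each argument, then $\min_{\mathcal W}\sup_{\mathcal Q}\Phi=\sup_{\mathcal Q}\min_{\mathcal W}\Phi$.

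We also use Bernstein's inequality \cite{BLM13}. If $S$ is a sum of independent variables with values in $[0,v]$, then
$$\Pr(|S-\E S|\ge x)\le2\exp\Big(-\frac{x^2}{2v(\E S+x/3)}\Big).$$

\subsection*{Accuracy of the averages}

\begin{lem}\label{l:conc}
In the proof of Theorem~\ref{t:power}, the following hold if $C$ is large enough.
\begin{enumerate}
\item[(a)] The average over $I_1$ of a fixed function of $(X_i,H_i,U_i)$ with values in $[0,B]$ is accurate with probability at least $1-\delta/6$.
\item[(b)] With probability at least $1-\delta/2$, the averages $\hat A(g)$ and $\hat N(g)$ are accurate for all scores $g$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a function with values in $[0,B]$ and mean $\mu$, averaged over $I_0$ or $I_1$. Each of these is a union of blocks with $n'\ge\theta n$ genes. Apply Bernstein's inequality to the block sums, with $v=bB$ and $x=n'(\theta\mu+\xi/2)$. Since $n'\mu\le x/\theta$, the average differs from $\mu$ by more than $\theta\mu+\xi/2$ with probability at most
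\begin{equation}\label{e:bern}
2\exp\Big(-\frac{\theta x}{3bB}\Big)\le2\exp\Big(-\frac{\theta^3\alpha\eta\,n\Pi}{24\,b}\Big).
\end{equation}
Together with (\ref{e:size}) this proves (a).

For (b), round each weight down to a multiple of $t_L/(nmL)$. Each $g_s$ has at most $mL$ terms, and $|u/t_l-1|\le1/t_L$. So rounding changes $g$, $g_-$ and $\min(g_+,1)$ by at most $1/n$ everywhere. Since $t_L\ge\gamma/(8mn)$, the logarithm of the number of rounded scores is at most
$$
dL\log\Big(1+\frac{BnmL}{t_L}\Big)=O\Big(\frac d\eta\log^2\frac{2mn}\eta\Big).
$$
By (\ref{e:size}) and (\ref{e:bern}), with probability at least $1-\delta/2$ both averages are within $\theta\mu+\xi/2$ of their means for every rounded score. Undoing the rounding adds at most $3/n\le\xi/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH08} Y. Benjamini and R. Heller, ``Screening for partial conjunction hypotheses,'' \textit{Biometrics}, vol. 64, 2008.

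\bibitem{BH95} Y. Benjamini and Y. Hochberg, ``Controlling the false discovery rate: a practical and powerful approach to multiple testing,'' \textit{J. R. Stat. Soc. B}, vol. 57, 1995.

\bibitem{BHY09} Y. Benjamini, R. Heller and D. Yekutieli, ``Selective inference in complex research,'' \textit{Phil. Trans. R. Soc. A}, vol. 367, 2009.

\bibitem{HY14} R. Heller and D. Yekutieli, ``Replicability analysis for genome-wide association studies,'' \textit{Ann. Appl. Stat.}, vol. 8, 2014.

\bibitem{Efron10} B. Efron, \textit{Large-Scale Inference}. Cambridge University Press, 2010.

\bibitem{ASY16} D. Amar, R. Shamir and D. Yekutieli, ``Extracting replicable associations across multiple studies: algorithms for controlling the false discovery rate,'' arXiv:1609.01118, 2016.

\bibitem{Wang22} J. Wang, L. Gui, W. J. Su, C. Sabatti and A. B. Owen, ``Detecting multiple replicating signals using adaptive filtering procedures,'' \textit{Ann. Statist.}, vol. 50, 2022.

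\bibitem{TL25} N. Tran and D. Leung, ``A covariate-adaptive test for replicability across multiple studies with false discovery rate control,'' arXiv:2505.15328, 2025.

\bibitem{LS09} D.-Y. Lin and P. F. Sullivan, ``Meta-analysis of genome-wide association studies with overlapping subjects,'' \textit{Am. J. Hum. Genet.}, vol. 85, 2009.

\bibitem{Bog23} M. Bogomolov, ``Testing partial conjunction hypotheses under dependency, with applications to meta-analysis,'' \textit{Electron. J. Stat.}, vol. 17, 2023.

\bibitem{Dey25} M. Dey, T. Banerjee, P. Bhuyan and A. Majumdar, ``Multiple testing of partial conjunction hypotheses for assessing replicability across dependent studies,'' arXiv:2511.04130, 2025.

\bibitem{VWW22} V. Vovk, B. Wang and R. Wang, ``Admissible ways of merging p-values under arbitrary dependence,'' \textit{Ann. Statist.}, vol. 50, 2022.

\bibitem{LRR25} M. Larsson, A. Ramdas and J. Ruf, ``Testing hypotheses generated by constraints,'' arXiv:2504.02974, 2025.

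\bibitem{STS04} J. D. Storey, J. E. Taylor and D. Siegmund, ``Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach,'' \textit{J. R. Stat. Soc. B}, vol. 66, 2004.

\bibitem{BC15} R. F. Barber and E. J. Cand\`es, ``Controlling the false discovery rate via knockoffs,'' \textit{Ann. Statist.}, vol. 43, 2015.

\bibitem{GW04} C. Genovese and L. Wasserman, ``A stochastic process approach to false discovery control,'' \textit{Ann. Statist.}, vol. 32, 2004.

\bibitem{IWR26} N. Ignatiadis, R. Wang and A. Ramdas, ``Tiny but uniform improvements of adaptive BH procedures via compound e-values,'' arXiv:2603.21424, 2026.

\bibitem{GS20} W. Guo and S. Sarkar, ``Adaptive controls of FWER and FDR under block dependence,'' \textit{J. Statist. Plann. Inference}, vol. 208, 2020.

\bibitem{IWR24} N. Ignatiadis, R. Wang and A. Ramdas, ``E-values as unnormalized weights in multiple testing,'' \textit{Biometrika}, vol. 111, 2024.

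\bibitem{XR23} Z. Xu and A. Ramdas, ``More powerful multiple testing under dependence via randomization,'' arXiv:2305.11126, 2023.

\bibitem{IH21} N. Ignatiadis and W. Huber, ``Covariate powered cross-weighted multiple testing,'' \textit{J. R. Stat. Soc. B}, vol. 83, 2021.

\bibitem{Fan53} K. Fan, ``Minimax theorems,'' \textit{Proc. Natl. Acad. Sci. USA}, vol. 39, 1953.

\bibitem{BLM13} S. Boucheron, G. Lugosi and P. Massart, \textit{Concentration Inequalities}. Oxford University Press, 2013.

\end{thebibliography}

\end{document}
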